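# A short proof of $L_p$ solvability for higher-order conormal problems with partially BMO coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Kim proved $W^m_p$ solvability of the conormal problem for elliptic systems of order $2m$, on a half space and on Reifenberg flat domains, when the leading coefficients are merely measurable in one locally varying direction. We give one short proof of both theorems from textbook facts. A single comparison inequality is used twice. It first gives the $L_p$ theory of the flat model problem, and then gives the a priori estimate for every $1<p<\infty$. Existence follows by transposition, with no approximation of the domain and no reverse Hölder inequality.

## 1. The theorem and its background

Let $\Omega\subset\mathbb R^d$ be open. Let $a_{\alpha\beta}$, $|\alpha|,|\beta|\le m$, be measurable complex $n\times n$ matrix functions on $\mathbb R^d$. We write $\xi\cdot\eta=\sum_i\xi_i\eta_i$ and $p'=p/(p-1)$. The leading part $a=(a_{\alpha\beta})_{|\alpha|=|\beta|=m}$ is assumed to be *$\delta$-elliptic*, where $0<\delta<1$:
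$$
\operatorname{Re}\sum_{|\alpha|=|\beta|=m}a_{\alpha\beta}\xi_\beta\cdot\overline{\xi_\alpha}\ge\delta|\xi|^2\quad(\xi_\alpha\in\mathbb C^n),\qquad |a_{\alpha\beta}|\le\delta^{-1}.
$$
The other coefficients are bounded by $K\ge1$. Given $f_\alpha\in L_p(\Omega)$, the *conormal problem* is to find $u\in W^m_p(\Omega)$ such that, for all $\phi\in W^m_{p'}(\Omega)$,
$$
\int_\Omega\Big(\sum_{|\alpha|,|\beta|\le m}(-1)^{m+|\alpha|}a_{\alpha\beta}D^\beta u\cdot D^\alpha\phi+\lambda u\cdot\phi\Big)
=\sum_{|\alpha|\le m}(-1)^{|\alpha|}\int_\Omega f_\alpha\cdot D^\alpha\phi. \tag{1}
$$

**Assumption A($\gamma$).** There is $R_0\in(0,1]$ with the following property. Let $B=B_r(x)$, $r\le R_0$, be contained in $\Omega$ or centred on $\partial\Omega$. Then there are a unit vector $e$ and a measurable $\delta$-elliptic $a^0$ on $\mathbb R$ such that
$$
\int_B|a_{\alpha\beta}(y)-a^0_{\alpha\beta}(y\cdot e)|\,dy\le\gamma|B|\qquad(|\alpha|=|\beta|=m), \tag{2}
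$$
and, if $x\in\partial\Omega$,
$$
\{y\in B:(y-x)\cdot e>\gamma r\}\subset\Omega\cap B\subset\{y\in B:(y-x)\cdot e>-\gamma r\}. \tag{3}
$$

**Theorem** (Dong–Kim [8]). *Let $1<p<\infty$. There are $\gamma>0$ and $N$, depending only on $d,m,n,\delta,p$, such that the following hold.*

*(a) Under A($\gamma$), for all $\lambda\ge\lambda_0:=N(K+R_0^{-1})^{2m}$ and $f_\alpha\in L_p(\Omega)$, problem (1) has a unique solution $u\in W^m_p(\Omega)$, and*
$$
\sum_{|\alpha|\le m}\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u\|_{L_p(\Omega)}\le N\sum_{|\alpha|\le m}\lambda^{\frac{|\alpha|}{2m}}\|f_\alpha\|_{L_p(\Omega)}. \tag{4}
$$

*(b) If $\Omega=\{x_1>0\}$, $a=a(x_1)$ and the lower-order coefficients vanish, the same holds for all $\lambda>0$.*

This contains both main theorems of [8].

* **Reifenberg flat domains, bounded or not** [8, Theorem 2.4]. The hypothesis there is A($\gamma$), with $a^0$ an average of $a$ over the directions orthogonal to $e$. Expressing the coefficients in the rotated frame changes $\gamma$ and $\delta$ only by fixed factors.
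* **The half space** [8, Theorem 2.2]. The hypothesis there is (2), with $e\cdot e_1\ge\cos(\gamma/2)$ for boundary balls. Then $|e-e_1|\le\gamma/2$, which gives (3).

Part (b) also gives $\|D^mu\|_p\le N\sum\|f_\alpha\|_p$ for solutions with $\lambda=0$ and $f_\alpha=0$ for $|\alpha|<m$: add $\lambda u$ to both sides and let $\lambda\downarrow0$. Two further results for bounded domains are deduced from the theorem in [8]. We do not repeat those deductions.

### Previous proofs

Byun and Wang [2] treated the conormal problem for second-order equations with small BMO coefficients on Reifenberg flat domains. The coefficient class (2) is due to Krylov [10], and the higher-order Dirichlet problem was solved in [7]. The proof of the theorem in [8] has three parts.

1. Hölder estimates are proved for a flat model with smoothed coefficients. They use lemmas from [7] and Agmon's device of adding a variable.
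2. The a priori estimate is proved for $p>2$. The half space uses mean oscillation estimates and a generalized Fefferman–Stein theorem. Reifenberg domains use the "crawling of ink drops" lemma. Both use a partition of unity.
3. Existence uses the method of continuity. On Reifenberg domains it also uses approximation by Lipschitz and then smooth domains, and the classical $L_p$ theory on smooth domains.

Later work adapts the theory to Stokes systems [5] and to second-order parabolic equations [6]. The closest argument to ours that I know is that of Dong and Li [9], for $m=1$ and $\lambda=0$. They observe that the boundary error need only have small measure, and they compare with the flat model at any exponent greater than $1$. For this they quote the Dirichlet $L_p$ theory of [7] and the Lipschitz estimate of [8]. Their existence proof uses a Sobolev–Poincaré inequality on $\Omega$ and Gehring's lemma.

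### What is new

The contribution is the proof, which consists of three lemmas and two applications of them.

* **No $L_p$ theory is quoted**, even for constant coefficients. The lemmas that handle the perturbation also produce the $L_p$ theory of the model from Lax–Milgram.
* **No analysis on $\Omega$ is needed.** We use no approximation, extension, interpolation or Poincaré inequality there, and no self-improvement of integrability.
* **A supremum bound for the model suffices.** Its decay in $\lambda$ replaces the partition of unity. There are no Hölder or oscillation estimates.
* **One inequality covers all cases:** interior and boundary balls, lower-order terms, and both kinds of domain.

Three ideas are borrowed, and each is proved below in the form needed. Reflecting the test function is the key observation of [8, Lemma 4.2]. Recovering the normal derivative from a flux comes from [4, 7]. Lemma 1 is a variant of the real-variable method of Caffarelli–Peral [3] and Shen [11], proved by an exit-radius argument as in Acerbi–Mingione [1].

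We use the Lax–Milgram, Hahn–Banach, Vitali covering, Lebesgue differentiation and Hardy–Littlewood maximal theorems. We also use basic Sobolev space facts on half spaces and boxes: density of smooth functions, difference quotients, interpolation of intermediate derivatives, and Poincaré's inequality.

## 2. Notation

We write $\langle g\rangle_B$ for the average of $g$ over a ball $B$, $tB$ for the concentric dilate, and $M$ for the uncentred maximal operator. Constants $N$ depend only on $d,m,n,\delta$ and the exponents, unless stated otherwise. They never depend on $\lambda,\gamma,K$ or $R_0$.

Put $\mu=\lambda^{1/(2m)}>0$ and
$$
Ju=(\mu^{m-|\alpha|}D^\alpha u)_{|\alpha|\le m}.
$$
Give $W^m_p(\Omega)$ the norm $\|Ju\|_p$. Then (1) reads
$$
\int_\Omega AJu\cdot J\phi=\int_\Omega F\cdot J\phi\qquad\text{for all }\phi\in W^m_{p'}(\Omega), \tag{5}
$$
where
$$
A_{\alpha\beta}=(-1)^{m+|\alpha|}\mu^{|\alpha|+|\beta|-2m}a_{\alpha\beta}+1_{\{\alpha=\beta=0\}}\mathrm{Id},
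\qquad F_\alpha=(-1)^{|\alpha|}\mu^{|\alpha|-m}f_\alpha .
$$
Estimate (4) becomes $\|Ju\|_p\le N\|F\|_p$. The functions $Ju$ and $F$ are extended by zero outside $\Omega$.

The map $J$ identifies $W^m_{p'}(\Omega)$ with a closed subspace of $L_{p'}$. So this space is reflexive, and every functional $\ell$ on it equals $\int_\Omega F\cdot J\phi$ for some $F$ with $\|F\|_p=\|\ell\|$.

A *model* $(H,A^0)$ consists of a half space $H=\{x\cdot e>h\}$ and a block matrix $A^0$ of the following form. Its leading blocks are $a^0_{\alpha\beta}(x\cdot e)$, with $a^0$ measurable and $\delta$-elliptic. The block $A^0_{00}$ is $\mathrm{Id}$, and all other blocks vanish. Put
$$
b(w,\phi)=\int_HA^0Jw\cdot J\phi .
$$
The transpose of a model is again a model. For $1<q<\infty$, consider the statement:

> **$(S_q)$** For every $\delta$, every model, every $\mu>0$ and every $\ell\in W^m_{q'}(H)^*$, there is a unique $w\in W^m_q(H)$ with $b(w,\cdot)=\ell$. Moreover $\|Jw\|_q\le N\|\ell\|$.

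Statement $(S_2)$ holds by Lax–Milgram, since interpolation on $H$ gives
$$
\operatorname{Re}b(w,\overline w)\ge\delta\|D^mw\|_2^2+\mu^{2m}\|w\|_2^2\ge N^{-1}\|Jw\|_2^2 .
$$
By density, $(S_q)$ implies that every $w\in W^m_q(H)$ satisfies
$$
\|Jw\|_q\le N\sup\{|b(w,\phi)|:\ \phi\in C_c^\infty(\mathbb R^d),\ \|J\phi\|_{L_{q'}(H)}\le1\}. \tag{6}
$$

## 3. Three lemmas

**Lemma 1** (level sets). *Let $1<s<\infty$ and $C,\kappa\ge1$. Let $U,G\ge0$ on $\mathbb R^d$, with $G\in L_s$ and with $U\in L_1$ or $U\in L_s$. Suppose that, for every ball $B$,*
$$
\big\langle(U-C\langle U\rangle_{\kappa B})_+\big\rangle_B\le\inf_BG. \tag{7}
$$
*Then $\|U\|_s\le N(d,s,C)\|G\|_s$.*

*Proof.* Define $\eta$ by $2\cdot5^d\eta\,(4C)^{s-1}=\frac12$. Put $\Phi=U+G/\eta$ and fix $t>0$.

The averages of $\Phi$ over balls tend to $0$ uniformly as the radius tends to infinity. Hence almost every point of $\{\Phi>t\}$ is the centre of a largest ball on which $\Phi$ has average $t$. These balls have bounded radii, and larger concentric balls have average less than $t$. By Vitali's lemma there are disjoint such balls $B_i$ for which the $5B_i$ cover almost all of $\{\Phi>t\}\supset\{U>Ct\}$.

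We have $\langle U\rangle_{5\kappa B_i}\le t$ and $\inf_{5B_i}G\le\langle G\rangle_{B_i}\le\eta t$. So (7) gives
$$
\int_{5B_i}(U-Ct)_+\le5^d\eta\,t|B_i|=2\cdot5^d\eta\int_{B_i}(\Phi-t/2).
$$
Summing over $i$,
$$
\int(U-Ct)_+\le2\cdot5^d\eta\int\big[(U-t/4)_++(G/\eta-t/4)_+\big]. \tag{8}
$$

Let $I(\tau)=\int_0^\tau t^{s-2}\int(U-t)_+\,dx\,dt$. Note that $\int_0^\infty t^{s-2}(y-t)_+\,dt=c_sy^s$ for $y\ge0$, where $c_s=1/(s(s-1))$. Thus $I(\tau)$ is finite under either assumption on $U$. Multiply (8) by $t^{s-2}$ and integrate over $(0,\tau)$. By the choice of $\eta$,
$$
I(C\tau)\le\tfrac12I(\tau/4)+\tfrac12c_s\|G/\eta\|_s^s .
$$
Since $I(\tau/4)\le I(C\tau)$, we may absorb this term. Letting $\tau\to\infty$ gives $\|U\|_s\le\|G\|_s/\eta$. ∎

For a model with $H=\{x_1>h\}$, put $Q_r=(-r,r)^d$ and $Q_r^+=Q_r\cap H$. Call $v\in W^m_q(Q_r^+)$ a *null solution in $Q_r$* if $b(v,\phi)=0$ for all $\phi\in C_c^\infty(Q_r)$. Since $h$ may be very negative, this includes interior solutions.

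**Lemma 2** (supremum bound). *Assume $(S_q)$, and let $h<1$. Every null solution $v$ in $Q_4$ satisfies*
$$
\|Jv\|_{L_\infty(Q_2^+)}\le N(1+\mu)^{-1}\|Jv\|_{L_q(Q_4^+)} .
$$

*Proof.* For $2\le r\le4$, the set $Q_r^+$ is a box with sides between $1$ and $8$. Write $\|\cdot\|_{(r)}$ for the norm of $L_q(Q_r^+)$. In Steps 1 and 2 we fix $2\le r<R\le4$, allow $N$ to depend on $R-r$, and use only that $v$ is a null solution in $Q_R$.

Take a cutoff $\zeta\in C_c^\infty(Q_R)$ equal to $1$ on $Q_r$. The commutator $Z\phi=J(\zeta\phi)-\zeta J\phi$ is a differential operator of order at most $m-1$, with coefficients in $C_c^\infty(Q_R)$. For $z\in W^m_q(Q_R^+)$ and $\phi\in C_c^\infty(\mathbb R^d)$,
$$
b(\zeta z,\phi)=b(z,\zeta\phi)+\int_H\big(A^0Zz\cdot J\phi-A^0Jz\cdot Z\phi\big). \tag{9}
$$

*Step 1: decay in $\mu$.* If $\mu\ge1$, Leibniz's rule gives $|Z\psi|\le N\mu^{-1}|J\psi|$ for every $\psi$. So (9) with $z=v$, together with (6), gives
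$$
\|Jv\|_{(r)}\le N(1+\mu)^{-1}\|Jv\|_{(R)}. \tag{10}
$$
For $\mu<1$ this is trivial.

*Step 2: tangential derivatives.* By Poincaré's inequality, subtracting a polynomial of degree less than $m$ from $v$ gives a function $z$ with $\|z\|_{W^m_q(Q_R^+)}\le N\|D^mv\|_{(R)}$, in the usual Sobolev norm. Let $J_1,Z_1,b_1$ denote $J,Z,b$ with $\mu$ replaced by $1$. Since $D^mz=D^mv$, the equation for $v$ gives
$$
b_1(z,\zeta\phi)=\int_H\zeta(z-\mu^{2m}v)\cdot\phi .
$$
Let $\Delta_t$ be the difference quotient in a direction $x_i$ with $i\ge2$. It commutes with $A^0$, so $b_1(\Delta_t(\zeta z),\phi)=-b_1(\zeta z,\Delta_{-t}\phi)$. By (9) for $b_1$, this equals
$$
\int_H\Big(A^0\Delta_t(Z_1z)\cdot J_1\phi+A^0J_1z\cdot Z_1\Delta_{-t}\phi-\zeta(z-\mu^{2m}v)\cdot\Delta_{-t}\phi\Big).
$$
Because $Z_1$ has order at most $m-1$, the integral is bounded by
$$
N(1+\mu)^m\|Jv\|_{(R)}\|J_1\phi\|_{L_{q'}(H)},
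$$
uniformly in $t$. Apply (6) for $b_1$ and let $t\to0$. This bounds $\|D_iD^mv\|_{(r)}$. For $|\alpha|<m$ we have $D_i(Jv)_\alpha=\mu(Jv)_{\alpha+e_i}$. Therefore
$$
\|JD_iv\|_{(r)}\le N(1+\mu)^m\|Jv\|_{(R)}\qquad(i\ge2). \tag{11}
$$
Testing with $D_i\phi$ shows that $D_iv$ is a null solution in $Q_r$. So (11) can be iterated.

*Step 3: the normal direction.* Call a function $g$ on $Q_2^+$ *controlled* if, for every integer $j\ge0$ and every multi-index $\theta$ with $\theta_1=0$,
$$
(1+\mu)^j\|D^\theta g\|_{L_1(Q_2^+)}\le N_{j,\theta}\|Jv\|_{(4)},
$$
where $N_{j,\theta}$ depends only on $j,\theta,d,m,n,\delta,q$. The function $Jv$ is controlled: use (11) $|\theta|$ times between radii $2$ and $3$, then (10) $j+m|\theta|$ times between radii $3$ and $4$.

Being controlled is preserved by sums, by tangential derivatives, and by multiplication by $\mu$ or by blocks of $A^0$. It is also preserved by the operator $\mathcal I$ of integration in $x_1$ from the left face of the box.

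If both $g$ and $D_1g$ are controlled, the fundamental theorem of calculus in each variable gives
$$
\|g\|_{L_\infty(Q_2^+)}\le\sum_{\theta\in\{0,1\}^d}\|D^\theta g\|_{L_1(Q_2^+)}\le N(1+\mu)^{-1}\|Jv\|_{(4)}. \tag{12}
$$
Put $\sigma=me_1$. Then (12) applies to $g=(Jv)_\alpha$ for every $\alpha\ne\sigma$. Indeed, if $|\alpha|<m$, then $D_1g=\mu(Jv)_{\alpha+e_1}$. Otherwise $\alpha_i>0$ for some $i\ge2$, and $D_1g=D_i(Jv)_{\alpha+e_1-e_i}$.

For the remaining component, consider the controlled function
$$
\Theta=\sum_{|\beta|=m}a^0_{\sigma\beta}D^\beta v .
$$
In the sense of distributions on $Q_2^+$, the equation says
$$
\sum_{|\alpha|=m}D^\alpha(A^0Jv)_\alpha+(-\mu)^m(Jv)_0=0 .
$$
Every $\alpha\neq\sigma$ in this sum has $\alpha_1<m$. Hence $D_1^m\Theta=\sum_{k<m}D_1^kg_k$ with controlled $g_k$.

The function $P=\Theta-\sum_{k<m}\mathcal I^{m-k}g_k$ is controlled, and $D_1^mP=0$. Thus $P$ and its tangential derivatives are polynomials in $x_1$ of degree less than $m$. Equivalence of norms on such polynomials gives $\|D_1D^\theta P\|_{L_1}\le N\|D^\theta P\|_{L_1}$. It follows that
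$$
D_1\Theta=D_1P+\sum_{k<m}\mathcal I^{m-k-1}g_k
$$
is controlled, so (12) applies to $\Theta$. Ellipticity gives $|(a^0_{\sigma\sigma})^{-1}|\le N$. The required bound for
$$
D^\sigma v=(a^0_{\sigma\sigma})^{-1}\Big(\Theta-\sum_{|\beta|=m,\ \beta\ne\sigma}a^0_{\sigma\beta}D^\beta v\Big)
$$
follows. ∎

From now on $\kappa=12\sqrt d$.

**Lemma 3** (comparison). *Assume $(S_q)$. Let $q\le p<\infty$, and let $u\in W^m_p(\Omega)$ solve (5) with $F\in L_p$. Let $B$ be a ball of radius $r$, and let $(H,A^0)$ be a model with $H\cap\kappa B\subset\Omega$. Put*
$$
U=|Ju|^q,\qquad \omega=1_\Omega|A-1_HA^0|+1_{\Omega\setminus H},\qquad g=|F|+\omega|Ju| .
$$
*Then, with $C=C(d,m,n,\delta,q)\ge1$,*
$$
\Big\langle\Big(U-\frac{C}{1+\mu r}\langle U\rangle_{\kappa B}\Big)_+\Big\rangle_B\le C\langle g^q\rangle_{\kappa B}. \tag{13}
$$

*Proof.* We may assume $B=B_1(0)$ and $H=\{x_1>h\}$. Indeed, after a translation, replacing $u$ by $r^{-m}u(r\,\cdot)$ replaces $\mu$ by $\mu r$ and preserves the values of $Ju$. A rotation multiplies the derivatives of each order by a constant real matrix, bounded together with its inverse by $N$. So it takes models to models, with $\delta/N$ in place of $\delta$, and affects only the value of $C$.

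On $B\setminus H$ we have $|Ju|\le g$. This proves (13) if $h\ge1$, so let $h<1$.

For each $\phi\in C_c^\infty(Q_4)$ there is $\tilde\phi\in W^m_\infty(\mathbb R^d)$ with
$$
\tilde\phi=\phi\ \text{ on }H,\qquad \operatorname{supp}\tilde\phi\subset Q_{12}\subset\kappa B,\qquad \|J\tilde\phi\|_{L_{q'}(\mathbb R^d)}\le N\|J\phi\|_{L_{q'}(H)} .
$$
If $h\le-4$, take $\tilde\phi=\phi$. Otherwise use the classical reflection
$$
\tilde\phi(x_1,x')=\sum_{k=1}^mc_k\,\phi\big(h+k(h-x_1),x'\big)\qquad(x_1<h).
$$
Here the $c_k$ solve the Vandermonde system $\sum_kc_k(-k)^j=1$, $0\le j<m$, so derivatives of order less than $m$ match at $x_1=h$. On the support of the reflected part, $x_1>2h-4>-12$.

Since $Q_4^+\subset\Omega$, testing (5) with $\tilde\phi$ gives
$$
b(u,\phi)=\int_\Omega1_HA^0Ju\cdot J\tilde\phi=\int_\Omega\big(F+(1_HA^0-A)Ju\big)\cdot J\tilde\phi .
$$
Hence $|b(u,\phi)|\le N\|g\|_{L_q(\kappa B)}\|J\phi\|_{L_{q'}(H)}$. Extend the functional $\phi|_H\mapsto b(u,\phi)$ to $W^m_{q'}(H)$ by Hahn–Banach. By $(S_q)$ there is $w\in W^m_q(H)$ such that
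$$
\|Jw\|_{L_q(H)}\le N\|g\|_{L_q(\kappa B)}
$$
and $u-w$ is a null solution in $Q_4$. Apply Lemma 2 to $u-w$, and recall that $|Ju|\le g$ off $H$. Almost everywhere on $B$ we obtain
$$
|Ju|\le\frac N{1+\mu}\|Ju\|_{L_q(\kappa B)}+E,\qquad E=N\|g\|_{L_q(\kappa B)}+1_H|Jw|+g .
$$
Since $\|E\|_{L_q(B)}\le N\|g\|_{L_q(\kappa B)}$, taking $q$-th powers proves (13). ∎

## 4. Proof of the theorem

### 4.1. The model: $(S_p)$ holds for all $1<p<\infty$

Fix a model. For $F\in L_2(H)$, let $u$ be the solution of $b(u,\phi)=\int_HF\cdot J\phi$ given by $(S_2)$, and put $TF=Ju$.

Let $p>2$ and $F\in L_2\cap L_p$. Apply Lemma 3 with both exponents equal to $2$, $\Omega=H$ and $A=A^0$. Every ball is admissible and $\omega=0$. So $U=|Ju|^2\in L_1$ satisfies (7) with $G=CM(|F|^2)$. Lemma 1 with $s=p/2$ and the maximal theorem give
$$
\|TF\|_p\le N\|F\|_p. \tag{14}
$$

Let $T'$ be the corresponding operator for the transposed model. Testing each equation with the solution of the other gives $\int TF\cdot F'=\int F\cdot T'F'$. By duality, (14) also holds for $1<p<2$ and $F\in L_2\cap L_p$.

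Now $L_2\cap L_p$ is dense in $L_p$, and restrictions of $C_c^\infty(\mathbb R^d)$ functions are dense in $W^m_{p'}(H)$. This gives the existence and the bound in $(S_p)$ for all $p$.

For uniqueness, suppose $u\in W^m_p(H)$ and $b(u,\cdot)=0$. Given $F'\in L_{p'}$, let $u'\in W^m_{p'}(H)$ solve the transposed problem with datum $F'$. Then $\int F'\cdot Ju=b(u,u')=0$, so $u=0$.

This proves $(S_p)$, and with it part (b).

### 4.2. The a priori estimate

Assume A($\gamma$), where $\gamma<1/50$ will be chosen below. Put
$$
\rho=\frac{R_0}{2\kappa},\qquad\text{and let}\qquad \mu\ge\frac{K+\rho^{-1}}{\gamma}. \tag{15}
$$
For any model, the non-leading blocks of $A-A^0$ are then bounded by $K/\mu\le\gamma$. In particular $\omega\le N$.

Every ball $B'$ of radius $r'\le R_0/2$ admits a model with
$$
H\cap B'\subset\Omega,\qquad\langle\omega\rangle_{B'}\le N\gamma. \tag{16}
$$
There are three cases.

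* If $B'\cap\Omega=\emptyset$, take any model with $H\cap B'=\emptyset$.
* If $B'\subset\Omega$, take $e$ and $a^0$ from (2), and choose $H\supset B'$.
* Otherwise $B'$ contains a point $x\in\partial\Omega$. Take $e$ and $a^0$ for $B_{2r'}(x)\supset B'$, and put $H=\{y:(y-x)\cdot e>2\gamma r'\}$. By (3), $H\cap B'\subset\Omega$, and $(B'\cap\Omega)\setminus H$ lies in a slab of width $4\gamma r'$. With (2), this gives (16).

Let $u\in W^m_p(\Omega)$ solve (5). Set $q=p^{1/3}$, $s=q^2$, and
$$
U=|Ju|^q\in L_s,\qquad G=M(|F|^q)+\gamma^{1/q'}\big(M(U^q)\big)^{1/q}.
$$
By the maximal theorem in $L_s$ and in $L_q$,
$$
\|G\|_s\le N\|F\|_p^q+N\gamma^{1/q'}\|U\|_s. \tag{17}
$$
We claim that (7) holds for every ball $B$, with $N\,MG$ in place of $G$. Let $r$ be the radius of $B$.

*Small balls: $r\le\rho$.* Choose a model for $\kappa B$ as in (16). Hölder's inequality gives
$$
\langle\omega^qU\rangle_{\kappa B}\le N\gamma^{1/q'}\langle U^q\rangle_{\kappa B}^{1/q}.
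$$
Since $(S_q)$ was proved in §4.1, Lemma 3 yields
$$
\Big\langle\Big(U-\frac C{1+\mu r}\langle U\rangle_{\kappa B}\Big)_+\Big\rangle_B\le N\inf_BG. \tag{18}
$$
This implies the claim, because $\inf_BG\le\langle G\rangle_B\le\inf_BMG$.

*Large balls: $r>\rho$.* By (15), $(1+\mu\rho)^{-1}\le\gamma\le\gamma^{1/q'}$. So, for the ball $B_\rho(y)$, the quantity subtracted from $U$ in (18) is at most $CG(y)$. Hence $\langle U\rangle_{B_\rho(y)}\le NG(y)$ for every $y$. By Fubini's theorem,
$$
\langle U\rangle_B\le\frac1{|B|}\int_{2B}\langle U\rangle_{B_\rho(y)}\,dy\le N\langle G\rangle_{2B}\le N\inf_BMG .
$$
This proves the claim.

Lemma 1, the maximal theorem and (17) now give
$$
\|U\|_s\le N\|F\|_p^q+N\gamma^{1/q'}\|U\|_s .
$$
Choose $\gamma$ so that $N\gamma^{1/q'}\le\frac12$. Since $\|U\|_s=\|Ju\|_p^q$ is finite,
$$
\|Ju\|_p\le N\|F\|_p. \tag{19}
$$
This is (4), and it implies uniqueness.

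### 4.3. Existence

The transposed system satisfies the same hypotheses. Decrease $\gamma$ so that (19) also holds for it with exponent $p'$. Consider the bounded operator
$$
L:W^m_p(\Omega)\to W^m_{p'}(\Omega)^*,\qquad (Lu)(\phi)=\int_\Omega AJu\cdot J\phi .
$$
By (19) and the representation of functionals in §2, $\|Ju\|_p\le N\|Lu\|$. So $L$ has closed range.

If $L$ were not onto, Hahn–Banach and reflexivity would give a nonzero $\phi\in W^m_{p'}(\Omega)$ with $(Lu)(\phi)=0$ for all $u$. Then $\phi$ would solve the transposed problem with zero data, contradicting (19) for that problem. Thus $L$ is onto.

With $\gamma$ fixed, (15) holds whenever $\lambda\ge N(K+R_0^{-1})^{2m}$. This proves part (a). ∎
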